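\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[On normal equivalence of linear expansions]
{On normal equivalence of expansions\\ generated by linear IFS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two expansions generated by finite linear iterated function systems have the same normal numbers, provided their contraction ratios are not all integer powers of one number. Either overlapping cylinders of comparable length have finitely many relative positions, and then the normal numbers coincide, or the numbers normal for one expansion and not for the other form a set of full Hausdorff dimension. No Diophantine condition is imposed on the ratios. This extends the Cassels--Schmidt theorem and solves Schweiger's problem of normal equivalence for all but countably many pairs of finite linear expansions, including all pairs with rational ratios.

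We also give an explicit algebraic condition under which the numbers that are normal for one expansion and essentially non-normal for the other form a superfractal set. The same conclusion holds, in both directions, for the L\"uroth expansion paired with an arbitrary finite linear expansion.
\end{abstract}

\maketitle

\section{Introduction}

Every system of numeration has its own normal numbers. For a single expansion generated by a linear iterated function system (IFS) the exceptional set is well understood. Albeverio, Kondratiev, Nikiforov and Torbin \cite{AKNT} proved that for every $Q_\infty$-expansion the essentially non-normal numbers form a \emph{superfractal} set, that is, a Lebesgue null set of Hausdorff dimension one (see \cite{APT} for integer bases). In this paper we ask how the normality of a number depends on the expansion.

A \emph{linear expansion} $Q$ is a finite or countable family of at least two affine maps $f_i\colon[0,1]\to[0,1]$, $i=0,1,\dots$, whose images do not overlap and have lengths $q_i>0$ with $\sum q_i=1$. The maps may have either orientation. These are the generalized L\"uroth series of \cite{DK}. For a word $a=i_1\dots i_n$ we put
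$$|a|=n,\qquad f_a=f_{i_1}\circ\dots\circ f_{i_n},\qquad q_a=q_{i_1}\cdots q_{i_n},\qquad \Delta_a=f_a([0,1]).$$
We say that $Q$ is of \emph{L\"uroth type} if it is infinite, the intervals $\Delta_0,\Delta_1,\dots$ follow one another from one end of $[0,1]$ to the other, and for some $C,\tau>0$
\begin{equation}\label{eq:luroth}
\sum_{j\ge i}q_j\le Cq_i^{\tau},\qquad \Big|\log\frac{q_i}{q_{i+1}}\Big|\le Cq_i^{\tau}\qquad(i\ge0).
\end{equation}
This covers the classical L\"uroth expansion, where $q_i=\frac1{(i+1)(i+2)}$, and every $Q_\infty$-expansion for which $1/q_i$ is a polynomial. All expansions below are finite or of L\"uroth type, so the digits of a point are uniquely defined outside a countable set.

Let $\cN(Q)$ be the set of \emph{$Q$-normal} numbers, in which every word $w$ (and not only every digit) has frequency $q_w$. Let $\cL(Q)$ be the set of \emph{$Q$-essentially non-normal} numbers, in which no digit has a frequency. A second expansion is denoted by $P$, its maps by $g_j$ and its ratios by $p_j$. The letter $a$ always denotes a $Q$-word and $b$ a $P$-word, so that $\Delta_b=g_b([0,1])$.

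Cassels \cite{Cas} and Schmidt \cite{Sch} showed that two integer bases have the same normal numbers only if they are multiplicatively dependent. Otherwise the difference of the two sets is superfractal (Pollington \cite{Pol}). Schweiger \cite{Schw} raised the problem for general number-theoretic transformations and conjectured that normal equivalence means having a common iterate. Kraaikamp and Nakada \cite{KN} disproved this. Further sufficient conditions for equivalence were found by Vandehey \cite{Van}, and by Akiyama, Kaneko and Kim \cite{AKK} for slopes that are powers of a Pisot number.

Non-equivalence is usually proved by showing that typical points of a Cantor measure for $P$ are $Q$-normal. This is known in great generality when $Q$ is an integer or Pisot base (see \cite{Host,HS,ARW,ABS}; for another approach, to continued fractions, see \cite{JMV}). When $Q$ has several independent ratios, the irrational rotation behind the dynamical proofs is replaced by a multi-rotation, whose orbits can be very thin \cite{Kat,Hoch,AHW}. The closest result known to us is the recent slicing theorem of Shmerkin and Usuki \cite{SU}. It assumes a Diophantine condition which, in particular, excludes every coincidence $q_a=p_b$. With coincidences the statement about Cantor measures is false. For instance, if $Q$ has increasing maps with ratios $\frac12,\frac13,\frac16$ from left to right, then a number whose digits in base $6$ lie in $\{3,5\}$ has a $Q$-expansion made of the words $10$ and $2$.

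The first aim of the paper is a criterion that needs no such assumptions. Call a non-constant affine map $h\colon[0,1]\to[0,1]$ a \emph{commensuration} if for every $K>1$ the set
$$\big\{f_a^{-1}hg_b:\ \Delta_a\text{ and }h(\Delta_b)\text{ overlap},\ K^{-1}\le p_b/q_a\le K\big\}$$
is finite. We call $Q$ and $P$ \emph{commensurable} if the identity is a commensuration. A pair of finite expansions is \emph{lattice} if all $q_i$ and $p_j$ are integer powers of one number. That number is then an algebraic integer, so there are only countably many lattice pairs. For every non-lattice pair we prove that $\cN(Q)=\cN(P)$ if $Q$ and $P$ are commensurable, and that both differences are superfractal otherwise (Theorem~\ref{th:main}).

The second aim is to find $Q$-normal numbers inside the set $\cL(P)$. For finite $Q$ define the \emph{entropy vector}
$$\chi(Q)=\sum_i q_i\otimes\log(1/q_i)\in\mathbb R\otimes_{\mathbb Q}\mathbb R,$$
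where real scalars act on the first factor. For rational ratios it lists the mean exponents of the primes in $1/q_i$. We show that $\cN(Q)\cap\cL(P)$ is superfractal whenever $\chi(Q)$ and $\chi(P)$ are not proportional (Theorem~\ref{th:chi}). For integer bases this is Schmidt's condition, and it also holds in the example above. Theorem~\ref{th:luroth} gives the same conclusion when one expansion is finite and the other is of L\"uroth type. The results are summarized below.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Pair $Q,P$ & $\cN(Q)\setminus\cN(P)$ & $\cN(Q)\cap\cL(P)$\\ \hline
finite, commensurable & empty & empty\\ \hline
finite, non-lattice, not commensurable & superfractal & not determined\\ \hline
finite, $\chi(Q)$, $\chi(P)$ not proportional & superfractal & superfractal\\ \hline
one finite, one of L\"uroth type & superfractal & superfractal\\ \hline
\end{tabular}
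\end{center}
\medskip

The proofs follow the logarithm of the ratio of the lengths of two overlapping cylinders, which we call the phase. Section~\ref{sec:blocks} shows that, outside an exponentially small set of phases, one can append a long block that looks normal for $Q$ and is biased for $P$. We do not try to prove that the phase avoids the exceptional set by itself. Instead we spend a vanishing proportion of the digits on steering it. Section~\ref{sec:rigid} shows that steering is obstructed at only finitely many relative positions, and this is what produces the dichotomy.

\section{On normality of affine images of self-similar measures}\label{sec:blocks}

From now on at least one of $Q,P$ is finite. Let $a^t(x)$ be the shortest prefix $a$ of the $Q$-digits of $x$ with $q_a\le e^{-t}$, and define $b^t(y)$ in the same way for $P$.

A stochastic vector $r$ on the $P$-digits is \emph{admissible} if it has finitely many, and at least two, non-zero entries. Let $\nu_r$ be the law of the number with independent $P$-digits distributed according to $r$, and put
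$$\dim r=\frac{\sum r_j\log r_j}{\sum r_j\log p_j}.$$
Since $r_j\le p_j^\alpha$ for some $\alpha>0$, every interval $J$ satisfies
\begin{equation}\label{eq:frost}
\nu_r(J)\le C|J|^\alpha .
\end{equation}
Unless stated otherwise, $c$, $C$ and implied constants depend only on $Q,P,r$.

Let $\#_w(b)$ be the number of occurrences of $w$ in $b$. The word $b$ is \emph{$(k,r)$-typical} if $|b|\ge k$ and $\big|\#_w(b)-r_w|b|\big|\le|b|/k$ for all words $w$ of length at most $k$ with digits at most $k$. We define $(k,q)$-typical $Q$-words in the same way. We shall often use the following observation: given $k$, if $k'$ is large, then any concatenation of $(k',r)$-typical words with a proportion $O(1/k')$ of other digits is $(k,r)$-typical.

A \emph{state} is a non-constant affine map $h\colon[0,1]\to[0,1]$, and its \emph{phase} is $\log|h'|$. We use the supremum norm on affine maps. Let $\cX$ be the compact set of states with $|h'|\ge c_0$. A \emph{move} from $h$ is a pair of non-empty words $(a,b)$ whose \emph{result}
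$$h_{a,b}=f_a^{-1}hg_b$$
belongs to $\cX$. In that case $h(y)$ begins with $a$ whenever $y$ begins with $b$. Moves can be concatenated. A move is \emph{strict} if its result is an interior point of $\cX$. It is then also a strict move from all nearby states.

For a finite expansion, every interval $J\subset[0,1]$ contains in its interior a cylinder of length at least $c|J|$. For any expansion, every interval of length at least $c$ contains in its interior a cylinder from a fixed finite list. We can therefore fix $c_0$ so small that the following hold for every state $h$.
\begin{enumerate}[(M1)]
\item If $P$ is finite, $a$ is non-empty and $\Delta_a\subset h([0,1])$, then $(a,b)$ is a strict move for some $b$.
\item If $Q$ is finite, there is a strict move $(a,b)$ with $b$ in a fixed finite list.
\item If both are finite and $|\Delta_a\cap h(\Delta_b)|\ge e^{-v}\max(q_a,p_b)$, then $(a,b)$ extends by $O(1+v)$ digits to a strict move.
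\end{enumerate}
In particular every state has a strict move, and a finite list of them serves any compact set of states.

The next lemma is a form of Host's theorem that holds for most dilations and all translations. Its proof adapts Furstenberg's observation that two points of a slice determine its slope \cite{Fur}, and the entropy approach to slices of Wu \cite{Wu} and Austin \cite{Aus}.

\begin{lemma}\label{lem:host}
Let $r$ be admissible and $k\in\mathbb N$. There is $\eta>0$ such that for all large $N$ there is a union $E_N$ of at most $e^{N/k-\eta N}$ closed intervals of length $e^{-N/k}$ with the following property. If $h\in\cX$ has phase outside $E_N$, then
\begin{equation}\label{eq:host}
\nu_r\{y:\ a^N(hy)\text{ is }(k,q)\text{-typical}\}\ge\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
We write $H$ for Shannon entropy and $I$ for mutual information. For positive weights $m_\xi$ we have Gibbs' inequality
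\begin{equation}\label{eq:gibbs}
H(X)\le\bE[-\log m_X]+\log\textstyle\sum_\xi m_\xi .
\end{equation}

Step 1: preliminary estimates. Let $h\in\cX$ be fixed or random, and let $y$ have law $\nu_r$ and be independent of $h$. Put $x=hy$, $a^t=a^t(x)$, $b^t=b^t(y)$ and $U_t=-\log q_{a^t}-t$. Note that $p_{b^t}\asymp e^{-t}$. Uniformly in the law of $h$ and in $t\le N$,
\begin{equation}\label{eq:basic}
\begin{gathered}
\bP(U_t>u)\le Ce^{-cu},\qquad H(a^t\mid h,b^t)=O(1),\\
H(q_{a^t})=o(N),\qquad \bP(|a^N|\ge cN)\ge0.9 .
\end{gathered}
\end{equation}
For finite $Q$ this is clear, since $U_t$ is bounded and $q_{a^t}$ takes $N^{O(1)}$ values.

Let $Q$ be of L\"uroth type, and call a digit $i$ \emph{$u$-large} if $q_i\le e^{-u}$. By \eqref{eq:luroth}, the points of a cylinder whose next digit is $u$-large lie in an interval of relative length $Ce^{-\tau u}$. Given $h$ and $b^t$, the point $x$ lies in an interval of length $\asymp e^{-t}$, which meets $O(1)$ cylinders $\Delta_a$ with $t\le-\log q_a<t+1$. By \eqref{eq:frost}, the probability that such a prefix of $x$ is followed by a $u$-large digit is $O(e^{-\alpha\tau u})$. Summing over the unit windows before $t$ gives the first estimate. The second follows, because there are $O(e^u)$ possible words $a^t$ given $h$, $b^t$ and $\lfloor U_t\rfloor=u$.

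The same bound shows that the word $a'$ formed by the $u$-large digits of $a^t$ satisfies $\bE[-\log q_{a'}]\le\varepsilon(u)N$, where $\varepsilon(u)\to0$ as $u\to\infty$. So $H(a')\le\varepsilon(u)N+O(\log N)$ by \eqref{eq:gibbs}, while the other digits contribute one of $N^{O_u(1)}$ factors to $q_{a^t}$. This gives the third estimate. The fourth follows from Markov's inequality for $-\log q_{a'}$.

Step 2: a random exceptional state. Fix a large integer $M\ge k$ and put $\eta=M^{-M-1}$. In the rest of the proof the terms $O(1)$ and $o(N)$ may depend on $k$ and $M$. Cover $[\log c_0,0]$ by a grid of intervals of length $e^{-N/k}$. Let $E_N$ be the union of those which contain the phase of a state in $\cX$ violating \eqref{eq:host}. Suppose that for arbitrarily large $N$ there are more than $e^{N/k-\eta N}$ of them. Choose a violating state for each, and let $h$ be the state of a uniformly chosen interval.

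For $m=N/M^i$, $0\le i\le M$, let $t$ be an independent uniform element of $\{0,m,\dots,N-m\}$. Write
$$a^{t+m}=a^tA,\qquad b^{t+m}=b^tB,\qquad Z_m=(A,B).$$
Then $|A|,|B|\le Cm$, and both $\bE[-\log q_A]$ and $\bE[-\log p_B]$ are at most $m+O(1)$. Hence $H(Z_m)\le2m+o(N)$. The point $x_t=f_{a^t}^{-1}x$ is the image of $y_t=g_{b^t}^{-1}y$ under an affine map of slope $\pm\lambda_t$, where
$$\lambda_t=|h'|\,p_{b^t}/q_{a^t}\ge c .$$
Divide $\mathbb R/\mathbb Z$ into $\lceil e^m\rceil$ equal arcs, and let $\Theta_m$ be the arc containing $\log\lambda_t$. For $i\ge1$ we have $m\le N/k$, so each arc contains $\log|h'|$ with probability $O(e^{\eta N-m})$. The quotient $p_{b^t}/q_{a^t}$ has entropy $o(N)$, and $\eta N\le m/M$. Therefore
\begin{equation}\label{eq:theta}
H(\Theta_m)\ge m-m/M-o(N).
\end{equation}

Step 3: choice of the scale. The pair $Z_{Mm}$ is a concatenation of $M$ pieces of scale $m$. The arc at the start of the first piece, together with the pieces already read, determines the arc at the start of the next piece up to two possibilities. The chain rule and the concavity of conditional entropy give
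$$H(Z_{Mm})\le m+M\,H(Z_m\mid\Theta_m)+O(1),$$
that is,
$$\frac{I(Z_m;\Theta_m)}m\le\frac{H(Z_m)}m-\frac{H(Z_{Mm})}{Mm}+\frac1M+o(1).$$
The sum of the right-hand sides over $1\le i\le M$ is at most $3+o(1)$. So for one of these scales $I(Z_m;\Theta_m)\le3m/M+o(N)$. Fix it and drop the index $m$. By \eqref{eq:theta},
\begin{equation}\label{eq:hidden}
H(\Theta\mid Z)\ge m-4m/M-o(N).
\end{equation}

Step 4: two points determine the slope. Put $\mathcal F=(h,t,a^t,b^t)$. Let $y'$ be a conditionally independent copy of $y$ given $\mathcal F$, and let $x_t'$, $y_t'$ and $Z'=(A',B')$ correspond to it. The point $y_t$ has law $\nu_r$ and is independent of $(h,t,b^t)$, and $B$ is obtained from $b^m(y_t)$ by deleting $O(1)$ final digits. Together with \eqref{eq:basic} this gives $I(B';\mathcal F)=I(B;\mathcal F)=O(1)$.

Given $(h,t,b^t)$, each value of $a^t$ restricts $y_t$ to an interval $J$, and $O(e^u)$ values have $U_t\le u$. By \eqref{eq:frost},
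$$\bP\big(U_t\le u,\ |y_t-y_t'|\le\delta\ \big|\ h,t,b^t\big)\le\sum_J\nu_r(J)\,\frac{C\delta^\alpha}{\nu_r(J)}=O(e^u\delta^\alpha).$$
Take $\delta=e^{-\sqrt m}$ and $u=\alpha\sqrt m/2$. With probability $1-o(1)$ we have $U_t\le u$ and $|y_t-y'_t|>\delta$. On this event $(Z,Z')$ determines the points $x_t,x_t',y_t,y_t'$, and hence
$$\log\lambda_t=\log|x_t-x_t'|-\log|y_t-y_t'|,$$
up to an error $e^{-m+O(\sqrt m)}$. Thus $H(\Theta\mid Z,Z')=o(N)$. Conditional independence gives $I(\Theta;B'\mid Z)\le I(B';\mathcal F)$. By \eqref{eq:hidden},
\begin{equation}\label{eq:full}
H(A)=H(A')\ge H(\Theta\mid Z,B')-H(\Theta\mid Z,Z')\ge m-4m/M-o(N).
\end{equation}

Step 5: conclusion. For $\varepsilon>0$ let $\mathcal W$ be the set of words $a$ of length at most $Cm$ such that $\big|\#_w(a)-q_w|a|\big|>\varepsilon m$ for one of the words $w$ in the definition of $(k,q)$-typicality. The Azuma--Hoeffding inequality gives $\sum_{a\in\mathcal W}q_a\le e^{-c_1m}$ for large $m$, where $c_1=c_1(\varepsilon,k)>0$. Apply \eqref{eq:gibbs} with weights $q_ae^{c_1m}$ on $\mathcal W$ and $q_a$ on the other words of length at most $Cm$. We get
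$$H(A)\le m-c_1m\,\bP(A\in\mathcal W)+o(N).$$
If $M>5/(c_1\varepsilon)$, then \eqref{eq:full} gives $\bP(A\in\mathcal W)\le\varepsilon$ for large $N$. Adding up the $N/m\le M^M$ pieces of $a^N$, we obtain
$$\bE\max_w\big|\#_w(a^N)-q_w|a^N|\big|\le C\varepsilon N .$$
Choose $\varepsilon$ small in terms of $k$, and then choose $M$. By the last estimate in \eqref{eq:basic}, the word $a^N$ is $(k,q)$-typical with probability greater than $\frac12$. This contradicts the choice of $h$.
\end{proof}

A \emph{fan} at $h$ is a finite set of moves $(a,b)$ from $h$ whose cylinders $\Delta_b$ do not overlap. Its \emph{$s$-weight} is $\sum p_b^s$. Following each move of a fan by a fan at its result gives a new fan, and lower bounds for the weights multiply.

\begin{lemma}\label{lem:block}
In the setting of Lemma~\ref{lem:host}, let $0<s<\dim r$ and $\kappa=(\dim r-s)/2$. For large $N$, every $h\in\cX$ with phase outside $E_N$ has a fan of $s$-weight at least $e^{\kappa N}$ whose moves have the following properties: $q_a\asymp p_b\asymp e^{-N}$, and after deleting $O(1)$ final digits $a$ is $(k,q)$-typical and $b$ is $(k,r)$-typical. The implied constants do not depend on $k$ or $N$.
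\end{lemma}

We call these moves \emph{$r$-blocks}.

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:frost} we can fix $u$, and then $v$, so that with probability at least $0.9$ we have $U_N\le u$ and $x$ is at distance more than $e^{-N-v}$ from the endpoints of $\Delta_{a^N}$. Then $b=b^{N+v}$ satisfies $h(\Delta_b)\subset\Delta_{a^N}$, and the slope of the state $f_{a^N}^{-1}hg_b$ is bounded away from zero. A move from a fixed finite list leads from this state into $\cX$.

By the law of large numbers, with probability tending to one $b$ is $(k,r)$-typical and $r_b\le e^{-(\dim r-\kappa/2)N}$. By \eqref{eq:host}, at least $\frac13e^{(\dim r-\kappa/2)N}$ words $b$ have all these properties and a $(k,q)$-typical word $a^N$. They give the required fan.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $0<s<1$ and $K_1,K_2,\ldots\subset\cX$, and let $h$ be a state with a move into $K_1$. Suppose that for each $k$ a finite list of moves provides every state of $K_k$ with
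\begin{enumerate}[(a)]
\item a fan of $s$-weight at least $1$ leading into $K_k$, all of whose $Q$-words are $(k,q)$-typical;
\item a move into $K_{k+1}$.
\end{enumerate}
Then there is a set $Y$ with $\dim_HY\ge s$ and $h(Y)\subset\cN(Q)$. Moreover, for each $k$, every $y\in Y$ has a prefix which consists, up to a proportion $1/k$, of $P$-words of the $k$-th fans.
\end{lemma}

\begin{proof}
After the initial move, let stage $k$ consist of $n_k$ successive fans (a) and one move (b). Measure a move by each of $|a|$, $|b|$ and $-\log p_b$. Choose $n_k$ so large that all earlier moves, together with any one move from each of the lists $k$ and $k+1$, amount to less than $1/k$ of any $n_k$ moves from list $k$, in each of the three senses.

Let $Y$ be the resulting Cantor set, with the countably many points removed at which the digits of $y$ or $hy$ are not uniquely defined. The last assertion is immediate. A prefix of $hy$ ending in stage $k+1$ consists, up to a proportion $1/k$, of $(k,q)$-typical words, so $hy\in\cN(Q)$.

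Distribute mass within each fan proportionally to $p_b^s$. An interval $\Delta$ of the construction has mass at most $|\Delta|^{s-o(1)}$, and its children have length $|\Delta|^{1+o(1)}$. An interval of length $\delta$ therefore meets at most $\delta^{-o(1)}$ maximal construction intervals of length at most $\delta$, and has mass at most $\delta^{s-o(1)}$. The mass distribution principle gives $\dim_HY\ge s$.
\end{proof}

Call an admissible vector $r$ \emph{attainable} if for all $0<s<\dim r$ and all $k$ a finite list of moves provides every state of $\cX$ with a fan of $s$-weight at least $1$ whose words are $(k,q)$-typical and $(k,r)$-typical respectively.

\begin{lemma}\label{lem:attain}
Let $h$ be a state. If $r$ is attainable, the points of $h^{-1}\cN(Q)$ with $P$-digit frequencies $r$ form a set of dimension at least $\dim r$. Suppose that for every $s<1$ and every digit $j$ there are attainable $r,r'$ of dimension greater than $s$ with $r_j\ne r_j'$. Then $h^{-1}\cN(Q)\cap\cL(P)$ is superfractal.
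\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:glue} with $K_k=\cX$. For the first assertion use $r$ at every stage. For the second, fix $s$ and use each of the countably many vectors $r,r'$ at infinitely many stages.
\end{proof}

\section{On the motion of the phase for finite expansions}\label{sec:rigid}

In this section $Q,P$ is a non-lattice pair of finite expansions. Let $\Gamma\subset\mathbb R$ be the group generated by all $\log q_i$ and $\log p_j$. It has rank $d\ge2$. We regard it as a lattice in $W=\mathbb R\otimes\Gamma\cong\mathbb R^d$, write $[\xi]$ for the vector corresponding to $\xi\in\Gamma$, and fix a Euclidean structure on $W$. Let $\theta$ be the linear form with $\theta[\xi]=\xi$, let $V=\ker\theta$, and let $\pi$ be the orthogonal projection onto $V$.

A move changes the phase by $\log p_b-\log q_a$. Its \emph{displacement} is
$$\zeta=\pi[\log p_b-\log q_a]\in V .$$
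Displacements add under concatenation. The entropy vectors lie in $W$. Put
$$\chi_r=\sum_jr_j[-\log p_j],\qquad \omega_r=\frac{\chi(Q)}{\theta\chi(Q)}-\frac{\chi_r}{\theta\chi_r}\in V,\qquad \omega=\omega_p .$$
Thus $\omega=0$ if and only if $\chi(Q)$ and $\chi(P)$ are proportional. For large $k$ and $N$, every $r$-block has displacement
\begin{equation}\label{eq:drift}
\zeta=N\omega_r+O(N/k).
\end{equation}

Let $\Sigma$ be the set of unit vectors $\ell\in V$ with $\ip\ell\omega\ge0$. For $R\ge0$ let $\mathcal D_R$ be the set of pairs $(h,\ell)\in\cX\times\Sigma$ such that $\ip\ell\zeta\le R$ for all moves from $h$. Let $D_R$ be its projection to $\cX$. These are the states at which steering is obstructed.

\begin{lemma}\label{lem:finite}
There is a constant $C_1$ such that the following hold for all $R\ge0$.
\begin{enumerate}[(a)]
\item If $(h,\ell)\in\mathcal D_R$ and $t\ge0$, then for $y$ in a set of Lebesgue measure at least $c_R>0$ the pair $(a^t(hy),b^t(y))$ extends by $O_R(1)$ digits to a strict move with $\ip\ell\zeta\ge-C_1$. Its result lies in $D_{R+C_1}$.
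\item The set $D_R$ is finite.
\item If $D_R\ne\emptyset$, then $\omega=0$. Moreover, for every unit vector $\ell\in V$ there is a digit $j$ such that $\ip\ell{\omega_r}>0$ for all $r=(1-\varepsilon)p+\varepsilon\mathbf e_j$, $0<\varepsilon<1$, where $\mathbf e_j$ is the unit mass at $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y$ be uniform on $[0,1]$, $a^t=a^t(hy)$, $b^t=b^t(y)$, and
$$G_t=\ip\ell{[\log p_{b^t}-\log q_{a^t}]}.$$
Write $|\Delta_{a^t}\cap h(\Delta_{b^t})|=e^{-t-v}$. There are $O(e^t)$ possible pairs $(a^t,b^t)$, so $\bP(v>u)=O(e^{-u})$. By (M3) the pair extends to a strict move whose displacement $\zeta_t$ satisfies
\begin{equation}\label{eq:G}
G_t+O(1+v)=\ip\ell{\zeta_t}\le R .
\end{equation}
Since $G_t/t\to\ip\ell\omega\ge0$ almost surely, we must have $\ip\ell\omega=0$.

Consequently there is a real number $\gamma$ such that the form $\Lambda=\ip\ell\cdot-\gamma\theta$ vanishes on both $\chi(Q)$ and $\chi(P)$. Put $\phi_i=\Lambda[\log q_i]$ and $\psi_j=\Lambda[\log p_j]$. These numbers depend linearly on $\ell$, are not all zero, and satisfy $\sum q_i\phi_i=\sum p_j\psi_j=0$. Let $\Phi_t(x)$ be the sum of $\phi$ over the digits of $a^t(x)$, and define $\Psi_t(y)$ likewise. Then
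$$G_t=\Psi_t(y)-\Phi_t(hy)+O(1).$$
The function $\Phi_t$ is a sum, over the words $a$ with $q_a>e^{-t}$, of functions equal to $\phi$ of the next digit on $\Delta_a$ and to zero elsewhere. Each has integral zero. In the integral of $\Phi_t$ over an interval only the cylinders containing an endpoint contribute, so this integral is $O(1)$. The same holds for $\Psi_t$.

Hence $\bE\ip\ell{\zeta_t}\ge1-C_1$ with $C_1\ge1$ independent of $R$. By \eqref{eq:G}, the event $\ip\ell{\zeta_t}\ge-C_1$ has probability at least $1/(R+C_1)$. Discarding large values of $v$ proves the first claim in (a). The second follows from the additivity of displacements. We have also shown that
\begin{equation}\label{eq:L1}
\sup_t\bE|\Psi_t(y)-\Phi_t(hy)|=O_R(1).
\end{equation}

(b) We use two standard facts about stopped random walks (see \cite{Gut}). Let $x$ be uniform on $[0,1]$. If the $\log q_i$ do not lie in a cyclic group, then by the renewal theorem the overshoot $U_t=-\log q_{a^t(x)}-t$ has an absolutely continuous limit law. If $\phi\ne0$, then by Anscombe's theorem $\Phi_T(x)/\sqrt T$ has a non-degenerate normal limit law. In the latter case, for each fixed $K$, as $T\to\infty$,
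\begin{equation}\label{eq:clt}
\mathrm{Leb}\{|\Phi_T(x)|\le K\}\to0,\qquad \mathrm{Leb}^2\{|\Phi_T(x)-\Phi_T(x')|\le K\}\to0 .
\end{equation}
The same applies to $\Psi_T$ if $\psi\neq0$.

Suppose that $(h_n,\ell_n)\in\mathcal D_R$ with all $h_n$ distinct. We may assume that both sequences converge. Let $\phi,\psi$ correspond to $\lim\ell_n$. By \eqref{eq:L1}, for fixed $T$ and uniformly in $t$,
\begin{equation}\label{eq:window}
\bE\big|(\Psi_{t+T}-\Psi_t)(y)-(\Phi_{t+T}-\Phi_t)(h_ny)\big|\le O_R(1)+o(1)\qquad(n\to\infty).
\end{equation}
If $\phi=0$, then $\psi\ne0$, and \eqref{eq:window} with $t=0$ contradicts \eqref{eq:clt}. So $\phi\ne0$. It follows that the $\log q_i$ do not lie in a cyclic group, since otherwise every $[\log q_i]$ would be parallel to $\chi(Q)$.

We now magnify until $h_n$ and $h_{n+1}$ separate. Put $\delta_n=\|h_{n+1}-h_n\|$, define $t=t_n$ by $e^{-t}=4\delta_n/\min q_i$, and put
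$$a=a^t(h_ny),\qquad X=f_a^{-1}h_ny,\qquad X'=f_a^{-1}h_{n+1}y .$$
Then $|X-X'|\le\frac14$. Along a subsequence $(h_{n+1}-h_n)/\delta_n$ tends to a non-zero affine function $F$, and
$$|X-X'|=\tfrac14(\min q_i)\,e^{U_t}|F(y)|+o(1),$$
where $U_t$ is the overshoot of $h_ny$. Apply the renewal theorem inside each fixed cylinder. It shows that $y$, $U_t$ and $X$ are asymptotically independent, with $X$ uniform and $U_t$ absolutely continuous in the limit. So any limit law $\mu$ of $(X,X')$ is absolutely continuous on $\mathbb R^2$, and $\mu([0,1]^2)\ge\frac12$.

If $X'\in(0,1)$, the points $h_ny$ and $h_{n+1}y$ share the prefix $a$. The values of $\Phi_{t+T}-\Phi_t$ at these points are then $\Phi_T(X)+O(1)$ and $\Phi_T(X')+O(1)$. Using \eqref{eq:window} for $n$ and $n+1$ and passing to the limit, we get
$$\int_{[0,1]^2}|\Phi_T(x)-\Phi_T(x')|\,d\mu=O_R(1)\quad\text{for all }T .$$
This contradicts \eqref{eq:clt}.

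(c) Let $h\in D_R$. By (a) and (b), for every $t$ the number $\log p_{b^t}-\log q_{a^t}$ lies in a fixed finite set with probability at least $c_R$. The law of large numbers gives $\omega=0$. Hence every unit vector $\ell\in V$ defines $\phi,\psi$ as above, and $\Psi_t(y)-\Phi_t(hy)$ is bounded on the same event. If $\psi=0$, then $\phi\ne0$, and this contradicts \eqref{eq:clt}. So $\psi_j>0$ for some $j$, and for this digit $\ip\ell{\omega_r}=\varepsilon\psi_j/\theta\chi_r>0$.
\end{proof}

Let $C_2$ bound $|\zeta|$ on a finite list that gives every state of $\cX$ a strict move. Put $R_0=C_1+C_2+2$, $\mathcal D=\mathcal D_{R_0}$ and $D=D_{R_0}$. For every pair $(h,\ell)\in(\cX\times\Sigma)\setminus\mathcal D$ there is a strict move from $h$ with
\begin{equation}\label{eq:gain}
\ip\ell\zeta>C_1+2,
\end{equation}
and the same move works for all nearby pairs. The next lemma shows that steering remains possible arbitrarily close to $D$, although it may require many digits.

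\begin{lemma}\label{lem:escape}
Suppose $D\ne\emptyset$. There is $\rho\ge1$ such that for every $h\in\cX\setminus D$ and every unit vector $\ell\in V$ some strict move from $h$ satisfies $\ip\ell\zeta\ge1$ and $|\zeta|\le\rho$.
\end{lemma}

\begin{proof}
Since $\omega=0$, the set $\Sigma$ is the whole unit sphere. By compactness and \eqref{eq:gain} it suffices to treat $(h,\ell)$ close to a given pair $(h^*,\ell^*)\in\mathcal D$, with $h\ne h^*$. The set $D'=D_{R_0+C_1}$ is finite and contains $D$. Choose $\delta>0$ so that its points are more than $2\delta$ apart, and so that $\cX$ contains the closed $\delta$-ball around each of them that is interior to $\cX$.

Apply Lemma~\ref{lem:finite}(a) to $(h^*,\ell^*)$. Since $h-h^*$ is affine, the set of measure $c_{R_0}$ given there contains a point $y$ with $|(h-h^*)(y)|\ge c\|h-h^*\|$. For large $t$ the corresponding move $(a,b)$ satisfies
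$$\|h_{a,b}-h^*_{a,b}\|=q_a^{-1}\sup_{\Delta_b}|h-h^*|\asymp e^t\|h-h^*\| .$$
If $h$ is close to $h^*$, we can choose $t$ so that this lies in $[c'\delta,\delta]$, with $c'>0$ fixed. Then $(a,b)$ is a move from $h$, and its result is at distance at least $c'\delta$ from $D$. Its displacement belongs to a fixed finite set, because $h^*_{a,b}\in D'$. So $\ip\ell\zeta\ge-C_1-1$ when $\ell$ is close to $\ell^*$.

On the compact set of states at distance at least $c'\delta$ from $D$, a finite list of strict moves achieves \eqref{eq:gain} for all $\ell$. Appending one of them completes the proof.
\end{proof}

Finally, we need to know that a ray in $V$ rarely passes near an exceptional phase.

\begin{lemma}\label{lem:ray}
Let $\bu\in V$ be a unit vector and $R\ge1$. Let $E$ be a finite union of closed intervals in $[\log c_0-1,1]$, of total length $|E|$, and let $h$ range over a compact set of states. Call $\sigma\in\mathbb R$ \emph{bad} if some $\xi\in\Gamma$ satisfies
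$$|\pi[\xi]-\sigma\bu|\le R,\qquad \log|h'|+\xi\in E .$$
Then the bad points of $[0,T]$ have measure at most $CR^d|E|T+O_{R,E}(1)$, uniformly in $h$. Here $C$ may depend on $\bu$ and on the compact set, but not on $R$ or $E$.
\end{lemma}

\begin{proof}
Let $U$ be the smallest subspace spanned by lattice vectors that contains $\bu$. By the Kronecker--Weyl theorem, $-\sigma\bu$ is equidistributed in the torus $U/(U\cap\Gamma)$. The form $\theta$ is non-zero on $U$, because it is injective on $\Gamma$. Since $\theta\bu=0$, for bad $\sigma$ we have $-\sigma\bu\in\mathcal B+\Gamma$, where
$$\mathcal B=\{z\in W:\ |\pi z|\le R,\ \theta z\in E-\log|h'|\}.$$
A bounded fundamental domain in $U$ meets $O(R^d)$ lattice translates of the compact set $\mathcal B$, each in a set of measure $O(|E|)$. This proves the claim for one state. If we enlarge each interval of $E$ to twice its length, finitely many values of $\log|h'|$ suffice, which gives the uniformity.
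\end{proof}

\section{Superfractality of the difference of two sets of normal numbers}

We treat separately the cases $D=\emptyset$ and $D\ne\emptyset$, keeping the assumptions and notation of Section~\ref{sec:rigid}.

\begin{lemma}\label{lem:free}
If $D=\emptyset$, then every $r$ sufficiently close to $p$ is attainable.
\end{lemma}

\begin{proof}
By \eqref{eq:gain} and compactness there are $\varepsilon_0>0$ and a finite list of moves with the following property. For every $h\in\cX$ and every unit vector $\ell\in V$ with $\ip\ell\omega\ge-\varepsilon_0$, some move from $h$ in the list has $\ip\ell\zeta\ge1$. Let $\rho\ge1$ bound $|\zeta|$ on the list. Let $|\omega_r-\omega|\le\varepsilon_0$, and choose a unit vector $\bu\in V$ with $\omega_r=|\omega_r|\bu$. Then the list serves every $\ell$ with $\ip\ell\bu\ge0$.

Start from any $h\in\cX$, and write the total displacement as $\sigma\bu+z$ with $z\perp\bu$. A \emph{correction} is a move from the list for the direction of $\bu-z/\rho^2$. Its displacement $\zeta_1\bu+\zeta_2$, where $\zeta_2\perp\bu$, satisfies
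$$\zeta_1-\ip z{\zeta_2}/\rho^2\ge\max(1,|z|/\rho^2).$$
It follows that $\sigma-|z|^2/(2\rho^2)$ increases by at least $\frac12$, and that
$$|z+\zeta_2|^2\le|z|^2-2|z|+3\rho^3 .$$
So corrections decrease $|z|$ by at least $\frac12$ while $|z|\ge3\rho^3$, and they preserve the tube $|z|\le4\rho^3$. Inside this tube, $n$ corrections increase $\sigma$ by at least $n/2-8\rho^4$.

Fix $0<s<\dim r$. Take $k$ large and then $N$ large. A \emph{round} has three parts:
\begin{enumerate}[(1)]
\item make corrections until the phase is outside $E_N$;
\item apply the fan of $r$-blocks;
\item make $\lceil C_3N/k\rceil$ corrections.
\end{enumerate}
By \eqref{eq:drift}, a block changes $z$ by $O(N/k)$ and decreases $\sigma$ by at most $O(N/k)$. Hence, for a suitable $C_3$ independent of $k$ and $N$, each round ends in the tube, with $\sigma$ larger than at both the beginning and the end of part (1).

Consider any moment during the first $n$ rounds, and let $n'$ be the number of corrections made so far in parts (1). The intervals by which $\sigma$ has advanced during these parts do not overlap. They lie in $[0,O(nN+n')]$ and have total length at least $n'/2-8\rho^4n$. All their points are bad in the sense of Lemma~\ref{lem:ray}, with $E=E_N$ and $R=5\rho^3$. Since $|E_N|\le e^{-\eta N}$,
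$$n'/2-8\rho^4n\le Ce^{-\eta N}(nN+n')+O_{k,N}(1).$$
For large $N$ this gives $n'=O(n)+O_{k,N}(1)$. In particular part (1) always terminates.

Now fix a large $n$. Uniformly in $h$, the first $n$ rounds consist of $n$ blocks and $O(nN/k)$ corrections. They form a fan of $s$-weight at least $\exp(\kappa nN-O(nN/k))\ge1$, whose moves belong to a finite list. Its words are concatenations of typical words with a proportion $O(1/k)$ of other digits. Since $k$ is arbitrarily large, $r$ is attainable.
\end{proof}

\begin{lemma}\label{lem:confine}
If $D\ne\emptyset$ and the moves from a state $h$ have unbounded displacements, then $h^{-1}\cN(Q)\setminus\cN(P)$ is superfractal.
\end{lemma}

\begin{proof}
If a state in $\cX$ has phase $\log|h'|+\xi$ with $\xi\in\Gamma$, call $\pi[\xi]$ its \emph{position}. Only such states will occur. Choose a unit vector $\bu\in V$ such that $\ip\bu\zeta$ is unbounded above on the moves from $h$.

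If a target in $V$ is at distance at least $\rho^2$ from the position of a state outside $D$, then the move of Lemma~\ref{lem:escape} in its direction reduces this distance by at least $\frac12$. By aiming successively at points spaced at most one unit apart, we can follow a segment within distance $\rho^2+1$, as long as we meet no state of $D$. Since $D$ is finite, there is therefore a half-space
$$\Pi=\{z\in V:\ \ip\bu z\ge R_1\}$$
with the following property: from any state with position in $\Pi$, some strict move leads to within $\rho^2+\rho$ of any prescribed point of $\Pi$. By the choice of $\bu$, some move from $h$ leads to a position in $\Pi$.

Fix $0<s<1$, and choose $\varepsilon>0$ so that all the vectors $r^j=(1-\varepsilon)p+\varepsilon\mathbf e_j$ have dimension greater than $s$. By Lemma~\ref{lem:finite}(c) and compactness, $\max_j\ip\ell{\omega_{r^j}}\ge2c>0$ for all unit vectors $\ell\in V$. Take $k$ large and then $N$ large, and let $E$ be the union of the sets $E_N$ for the vectors $r^j$. By \eqref{eq:drift}, for every state of $\cX$ with phase outside $E$ and every $\ell$, some fan of $r^j$-blocks has $\ip\ell\zeta\ge cN$ and $|\zeta|\le CN$ for all its moves. By aiming at the centre, we can thus keep the position in any closed ball of radius $R_2N$, where $R_2=C^2/c+C$, provided the phase stays outside $E$.

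Since $(R_2N)^d|E|\to0$ as $N\to\infty$, Lemma~\ref{lem:ray} gives, for large $N$, such a ball inside $\Pi$ for which no state with position in the ball has phase in $E$. Let $K_k$ be the set of all states in $\cX$ with position in this ball. They have finitely many phases, so $K_k$ is compact. Every state of $K_k$ has a fan of blocks leading into $K_k$. It also has a strict move into $K_{k+1}$, and by compactness finitely many such moves suffice.

After passing to a subsequence of the indices $k$, Lemma~\ref{lem:glue} gives $Y\subset h^{-1}\cN(Q)$ with $\dim_HY\ge s$. It remains to see that $Y$ contains no $P$-normal number. Along the prefixes $b$ of a normal number, $\sum_i\#_{ii}(b)/(p_i|b|)$ tends to $1$. On $r^j$-blocks this quantity tends, as $k\to\infty$, to
$$\sum_i\frac{(r^j_i)^2}{p_i}=1+\varepsilon^2\Big(\frac1{p_j}-1\Big)>1 .$$
The last assertion of Lemma~\ref{lem:glue} now gives $Y\cap\cN(P)=\emptyset$.
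\end{proof}

\begin{theorem}\label{th:main}
Let $Q,P$ be finite linear expansions whose ratios are not all integer powers of one number, and let $h\colon[0,1]\to[0,1]$ be a non-constant affine map. The following are equivalent:
\begin{enumerate}[(i)]
\item $h$ is a commensuration;
\item $h^{-1}\cN(Q)=\cN(P)$;
\item $\dim_H\big(h^{-1}\cN(Q)\setminus\cN(P)\big)<1$.
\end{enumerate}
In particular, either $Q$ and $P$ are commensurable and $\cN(Q)=\cN(P)$, or both $\cN(Q)\setminus\cN(P)$ and $\cN(P)\setminus\cN(Q)$ are superfractal.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). This follows the argument of \cite{AKK} and is valid for lattice pairs too. We use the Pyatetskii-Shapiro criterion (see \cite{AKK,Van}): if every word $w$ has upper frequency at most $Cp_w$ in $y$, with $C$ independent of $w$, then $y$ is $P$-normal.

Let $x=hy$ be $Q$-normal. Let $b$ be the prefix of $y$ of length $n$, and let $a=a^t(x)$ with $t=-\log p_b$. The maps $h_{a,b}$ form a finite set $\mathcal S$. If $w$ follows $b$ in $y$, then $f_a^{-1}x$ lies in $\bigcup_{g\in\mathcal S}g(\Delta_w)$, a finite union of intervals of total length $O(p_w)$. The shifts of $x$ are equidistributed, $|a|=O(n)$, and each value of $|a|$ occurs for boundedly many $n$. So the criterion applies to $y$. The converse inclusion is symmetric.

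(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). By Lemmas~\ref{lem:free} and~\ref{lem:attain} we have $D\ne\emptyset$. By Lemma~\ref{lem:confine} the displacements of the moves from $h$ are bounded, say by $R$. Then all their results lie in $D_{2R}$, which is finite.

Fix $K$ and consider overlapping intervals $\Delta_a$ and $h(\Delta_b)$ with $K^{-1}\le p_b/q_a\le K$. By (M3), for each $c>0$ the pairs with overlap at least $cp_b$ give finitely many maps $h_{a,b}$. It remains to show that the overlap cannot be arbitrarily small relative to $p_b$. If it is small, it runs from an endpoint $x_0$ of $\Delta_a$, interior to $h(\Delta_b)$, to an endpoint of $h(\Delta_b)$. The cylinders $\Delta_{a^t(x)}$ with $t=-\log q_a$ partition $[0,1]$ into intervals of length $\asymp q_a$. The neighbour of $\Delta_a$ at $x_0$ overlaps $h(\Delta_b)$ in length at least $cp_b$, where $c=c(h,K)$. So $x_0$ has only finitely many possible positions relative to $h(\Delta_b)$, and the relative overlap is bounded below.

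The last assertion follows because commensurability is symmetric in $Q$ and $P$.
\end{proof}

\begin{corollary}
The last assertion of Theorem~\ref{th:main} holds for all pairs of finite linear expansions with rational ratios.
\end{corollary}

\begin{proof}
Suppose that the ratios generate the group $\beta^{\mathbb Z}$ with $\beta>1$. Then $\beta$ is rational, and $\sum q_i=1$ is a monic equation for it. So $\beta$ is an integer. The endpoints of a cylinder of length $\beta^{-n}$ are multiples of $\beta^{-n-n_0}$ for a fixed $n_0$. Hence $Q$ and $P$ are commensurable, and $\cN(Q)=\cN(P)$.
\end{proof}

\begin{remark}
For a non-lattice pair, only countably many affine maps $h$ satisfy (ii). Indeed, each of them has the form $f_ah^*g_b^{-1}$ with $h^*$ in one of the finite sets $D_R$. For an integer base, by contrast, uncountably many translations preserve normality (Rauzy \cite{Rau}).
\end{remark}

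\begin{theorem}\label{th:chi}
Let $Q,P$ be finite linear expansions whose entropy vectors are not proportional. Then $\cN(Q)\cap\cL(P)$ is superfractal. Moreover, for every $r$ sufficiently close to $p$, the $Q$-normal numbers with $P$-digit frequencies $r$ form a set of Hausdorff dimension $\dim r$.
\end{theorem}

\begin{proof}
The pair is non-lattice and $\omega\ne0$, so $D=\emptyset$ by Lemma~\ref{lem:finite}(c). Apply Lemmas~\ref{lem:free} and~\ref{lem:attain}. The upper bound holds because the set of all numbers with $P$-digit frequencies $r$ has dimension $\dim r$, by the Besicovitch--Eggleston formula (see \cite{Bil}).
\end{proof}

For two digits, the set of normal numbers determines the expansion, apart from countably many parameters.

\begin{corollary}
Let $Q_q$ be the expansion with maps $qx$ and $q+(1-q)x$, and suppose that $\log q/\log(1-q)$ is irrational. Then for every $p\in(0,1)$ with $p\ne q$, both $\cN(Q_q)\setminus\cN(Q_p)$ and $\cN(Q_p)\setminus\cN(Q_q)$ are superfractal.
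\end{corollary}

\begin{proof}
Otherwise the expansions are commensurable, by Theorem~\ref{th:main}. Comparing the cylinders at $0$ and at $1$, we see that $u=\log p/\log q$ and $v=\log(1-p)/\log(1-q)$ are rational. By Theorem~\ref{th:chi} the entropy vectors are proportional, so $pu/q=(1-p)v/(1-q)$. This says that $F(x)/F(1-x)$ takes the same value at $p$ and $q$, where $F(x)=-\log x/(1-x)$. Since $F$ is positive and strictly decreasing, $p=q$.
\end{proof}

\section{Normal and essentially non-normal numbers for the L\"uroth expansion}

For an expansion of L\"uroth type a single large digit can place the phase with exponential precision. No condition on the pair is therefore needed.

\begin{theorem}\label{th:luroth}
Let one of the linear expansions $Q,P$ be finite and the other of L\"uroth type. Then $\cN(Q)\cap\cL(P)$ is superfractal. For every admissible $r$, the $Q$-normal numbers with $P$-digit frequencies $r$ form a set of Hausdorff dimension at least $\dim r$, with equality if $P$ is finite.
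\end{theorem}

\begin{proof}
We show that every admissible $r$ is attainable. Fix $0<s<\dim r$, take $k$ large and then $N$ large, and let $h\in\cX$. By the second inequality in \eqref{eq:luroth}, for each
$$v\in\big[N/(k\tau),\ N/(k\tau)+1\big]$$
the infinite expansion has a digit $i(v)$ whose ratio has logarithm $-v+O(e^{-N/k})$.

If $Q$ is infinite, choose $a_0$ from a fixed finite list with $\Delta_{a_0}\subset h([0,1])$, and use (M1) to obtain a move $(a_0i(v),b)$. If $P$ is infinite, apply (M2) to $hg_{i(v)}$ to obtain a move $(a,i(v)b)$ from $h$. In both cases the move has $O(1)$ digits of the infinite expansion and $O(N/k)$ digits of the finite one, and its $P$-cylinder has length $e^{-O(N/k)}$. Its result has phase
$$\log|h'|\pm v+\xi+O(e^{-N/k}),$$
where the sign is fixed and $\xi$ belongs to a set of $N^{O(1)}$ numbers that does not depend on $v$. By the description of $E_N$ in Lemma~\ref{lem:host}, the values of $v$ for which this phase lies in $E_N$ have outer measure at most $N^{O(1)}e^{-\eta N}<1$.

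Choose any other $v$, and follow the move by the fan of $r$-blocks. The resulting fan has $s$-weight at least $\exp(\kappa N-O(N/k))\ge1$, and its moves belong to a finite list. Its words are typical apart from a proportion $O(1/k)$ of their digits. So $r$ is attainable.

Let $r$ be the normalized restriction of $p$ to the digits $j\le l$, and put $S_l=\sum_{j\le l}p_j$. Then
$$\dim r=1-\frac{\log(1/S_l)}{\sum_jr_j\log(1/p_j)}\longrightarrow1\qquad(l\to\infty).$$
These vectors and their small perturbations satisfy the hypothesis of Lemma~\ref{lem:attain}, which gives both lower bounds. The upper bound for finite $P$ is the same as in Theorem~\ref{th:chi}.
\end{proof}

\begin{corollary}
For every integer $n\ge2$, the L\"uroth normal numbers that are essentially non-normal in base $n$ form a superfractal set. Those with base-$n$ digit frequencies $r_0,\dots,r_{n-1}$, at least two of which are positive, form a set of dimension $-\sum r_j\log r_j/\log n$.
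\end{corollary}

\textbf{Open problems.} Our results do not cover pairs of two infinite expansions. Nor do they cover lattice pairs whose base is not a Pisot number; for a Pisot base the normal numbers coincide by \cite{AKK}. We also have not decided whether $\cN(Q)\cap\cL(P)$ is superfractal for every non-lattice pair that is not commensurable.

\end{document}
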